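\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}

\title{Weyl's law on almost-Riemannian manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
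\maketitle

\begin{abstract}
We study the eigenvalue counting function of the Laplace-Beltrami operator on compact almost-Riemannian manifolds. For a generic structure of any dimension $n\ge3$, whose singular set may have tangency points and singular strata, we prove
$N(E)=aE^{n/2}\log E+bE^{n/2}+o(E^{n/2})$ and identify $a$ and $b$. Aharonov-Bohm fluxes change neither coefficient.

For a larger class, which contains all regular structures, $N(E)$ is controlled by a packing number, and in the analytic case $N(E)\sim cE^{d/2}(\log E)^\ell$. We give a condition under which $d$ is the Hausdorff dimension of the singular set, and show that Hausdorff dimensions do not determine $d$ in general. This answers a question of Boscain, Prandi and Seri.
\end{abstract}

\section{Introduction}

An almost-Riemannian structure on an $n$-dimensional manifold $M$ is given by $n$ vector fields that satisfy H\"ormander's condition and are declared orthonormal \cite{ABS}. They define a Riemannian metric away from the singular set $\cZ$, on which they are linearly dependent. Distances stay finite across $\cZ$, but the Riemannian volume blows up there. The Laplace-Beltrami operator therefore has singular coefficients, and the classical Weyl term is typically infinite.

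On compact surfaces with only Grushin points, this operator is essentially self-adjoint and has discrete spectrum \cite{BL}. Prandi, Rizzi and Seri \cite{PRS} extended this to the so-called regular structures of any dimension. Boscain, Prandi and Seri \cite{BPS} computed the spectrum of two model surfaces and found that the counting function $N(E)$ grows like $E\log E$. They posed the following problem: in dimension $n$, on a component $\Omega$ of $M\setminus\cZ$ where the operator is essentially self-adjoint, relate Weyl's law to the Hausdorff dimensions of $\Omega$ and $\partial\Omega$.

The closest earlier result is due to Chitour, Prandi and Rizzi \cite{CPR}. They obtained the leading term for singular metrics whose distance to the singularity is smooth and concave, under curvature, injectivity and volume assumptions. This covers surfaces without tangency points. For $n\ge3$, the almost-Riemannian structures treated there have rank one on $\cZ$, so they are not generic. For metrics modelled on $dx^2+x^{-\beta}g_0$, the Weyl exponent is half the Hausdorff dimension \cite{CDHT}; see \cite{CDT} for variable $\beta$.

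Much more is known when the Riemannian volume is replaced by a \emph{smooth} measure, which gives a different operator. Fefferman and Phong \cite{FP} compared $N(E)$ with a covering number. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT2} obtained power-logarithmic laws for analytic structures and a two-term heat trace expansion in the Grushin case. They also observed that Hausdorff dimensions may lose their role. These results do not transfer directly to the singular volume, for which the spectrum need not even be discrete (Proposition~\ref{prop:examples}).

In this paper we answer the question of \cite{BPS} as follows.
\begin{itemize}
\item For a generic structure of dimension $n\ge3$ both Hausdorff dimensions equal $n$, and $N(E)$ has a two-term expansion starting with $E^{n/2}\log E$ (Theorem~\ref{thm:generic}). To our knowledge even the leading term is new. The expansion also holds on surfaces with only Grushin points, and it is insensitive to Aharonov-Bohm fluxes.
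\item On all regular and all generic structures of dimension $n\ge 3$, $N(E)$ is controlled by the number of disjoint balls of radius $E^{-1/2}$ that fit in $\Omega$. In the analytic case there is an exact asymptotic law (Theorem~\ref{thm:tame}).
\item For regular structures whose volume blows up at the smallest possible rate, the exponent is half the Hausdorff dimension of $\partial\Omega$, with a logarithm when the two dimensions coincide (Corollary~\ref{cor:hausdorff}). In general no formula in terms of the two dimensions exists, even for analytic, essentially self-adjoint examples.
\end{itemize}

The proofs work with the pointwise spectral function, since a Tauberian theorem for the heat trace would lose the second term. Discarding a thin layer around $\cZ$ by a Hardy inequality is an idea of \cite{PRS,CPR}. The use of subanalytic integration is inspired by \cite{CHT2}. The main new ingredients are Hardy inequalities at all generic singularities, and a convergence lemma for blow-ups with singular volume.

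\medskip\noindent\textbf{Open problem.}
Our results require the tameness condition of Definition~\ref{def:tame}. It fails in Proposition~\ref{prop:examples}(b), and at tangency points of surfaces. We do not know how to describe $N(E)$ for an arbitrary analytic structure with discrete spectrum.

\medskip\noindent\textbf{Structure of the paper.}
The results are stated in Section~\ref{sec:results}. Those on tame structures are proved in Section~\ref{sec:tame}, and those on generic structures in Section~\ref{sec:generic}.

\medskip\noindent\textbf{Notation.}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for a two-sided bound. Throughout, $h=E^{-1/2}$, and $c_n$ is $(2\pi)^{-n}$ times the volume of the unit ball of $\R^n$.

\section{Setting and main results}\label{sec:results}

Let $M$ be a closed connected manifold of dimension $n\ge2$. As in \cite{BPS}, we work with a global frame.

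\begin{defi}
An \emph{almost-Riemannian structure} on $M$ is an $n$-tuple $X_1,\dots,X_n$ of smooth vector fields that satisfy H\"ormander's condition and are linearly independent on a dense set. The \emph{singular set} $\cZ$, where they are dependent, is assumed non-empty.
\end{defi}

Fix an auxiliary Riemannian metric, with volume $\mu$. Let $A(q):\R^n\to T_qM$ be the map $\xi\mapsto\sum\xi_jX_j(q)$. Its determinant $f$ is a smooth function, locally defined up to sign. The Riemannian volume of the structure is
\[
d\omega=\frac{d\mu}{|f|}.
\]
We put $\nabla u=(X_1u,\dots,X_nu)$, and $X_\alpha=X_{\alpha_1}\cdots X_{\alpha_l}$ for a word $\alpha$ of length $|\alpha|=l$. Balls $B(q,r)$, dimensions and the function $\delta=\dist(\cdot,\cZ)$ refer to the Carnot-Carath\'eodory distance.

Let $\Omega$ be a non-empty union of components of $M\setminus\cZ$. We denote by $L=-\Delta$ the Friedrichs operator in $L^2(\Omega,d\omega)$ of the form
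\[
\cE(u)=\int_\Omega|\nabla u|^2\,d\omega,\qquad u\in C_c^\infty(\Omega).
\]
It is the only self-adjoint extension whenever $\Delta$ is essentially self-adjoint. If the spectrum is discrete, $\lambda_j$ and $u_j$ denote the eigenvalues and orthonormal eigenfunctions, and $N(E)=\#\{j:\lambda_j\le E\}$.

\subsection{Weyl's law on tame structures}

\begin{defi}\label{def:tame}
We call $\Omega$ \emph{tame} if
\begin{enumerate}
\item[(T1)] $|X_\alpha f|\le C_\alpha\,\delta^{-|\alpha|}|f|$ on $\Omega$, for every word $\alpha$;
\item[(T2)] $\int_\Omega|u|^2\delta^{-2}\,d\omega\le C(\cE(u)+\|u\|^2)$ for all $u\in C_c^\infty(\Omega)$.
\end{enumerate}
\end{defi}

These conditions do not depend on the auxiliary metric. A structure is \emph{regular} \cite{PRS} if near each point of $\cZ$ we have $f=\pm\psi^k$ with $\psi$ smooth and $\nabla\psi\ne0$.

\begin{proposition}\label{prop:regular}
Suppose that near each point of $\cZ$, $f$ is a non-vanishing smooth function times a product $\prod\psi_i^{k_i}$, with $\psi_i$ smooth and $\nabla\psi_i\neq0$. Then every $\Omega$ is tame. In particular this holds for regular structures.
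\end{proposition}

Let $\cP(r)$ be the largest number of pairwise disjoint balls of radius $r$ contained in $\Omega$.

\begin{theorem}[Tame case]\label{thm:tame}
Let $\Omega$ be tame.
\begin{enumerate}
\item[(a)] The spectrum of $L$ is discrete, and there is $C>0$ such that for large $E$
\[
\cP(CE^{-1/2})\le N(E)\le C\,\cP(C^{-1}E^{-1/2}).
\]
\item[(b)] If $M$ and the $X_j$ are real analytic, there are $d\in\mathbb Q$, an integer $\ell\ge0$ and $c>0$ such that $\cP(r)\asymp r^{-d}|\log r|^\ell$ as $r\to0$ and
\[
N(E)\sim c\,E^{d/2}(\log E)^\ell\qquad\text{as }E\to+\infty.
\]
\end{enumerate}
\end{theorem}

The Hausdorff dimension of $\Omega$ is always $n$. That of $\partial\Omega$ enters as follows.

\begin{corollary}[Regular case]\label{cor:hausdorff}
For a regular structure, $\cP(r)$ is comparable to the number of balls of radius $r$ needed to cover $\overline\Omega$. Thus, in the analytic case, $d$ is the Minkowski dimension of $\overline\Omega$.

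Suppose moreover that the order $k$ is constant on $\partial\Omega$, and that $\mu(B(p,r))\asymp r^{D+1}$ uniformly for $p\in\partial\Omega$ and small $r$. Then $\partial\Omega$ has Hausdorff dimension $D\ge n$, and $k\ge D-n+1$. If $k=D-n+1$, then
\[
N(E)\asymp E^{D/2}\quad\text{for }D>n,\qquad\qquad N(E)\asymp E^{n/2}\log E\quad\text{for }D=n.
\]
\end{corollary}

Neither the condition on $k$ nor tameness can be dropped.

\begin{proposition}\label{prop:examples}
In the following structures on tori, let $\Omega=\{0<x<\pi\}$.
\begin{enumerate}
\item[(a)] Let $X_1=\partial_x$, $X_2=\partial_y+\sin x\,\partial_z$, $X_3=\sin^kx\,\partial_z$, with $k\ge2$. Then $\Delta$ is essentially self-adjoint, $\Omega$ and $\partial\Omega$ have Hausdorff dimension $3$, and $N(E)\sim cE^{2-1/(2k)}$ for some $c>0$.
\item[(b)] Let $X_1=\partial_x$, $X_2=\sin x\,(\sin^2(x-y)+\sin^8y)\,\partial_y$. Then $\cZ$ consists of two circles transverse to $X_1$, yet $0$ lies in the essential spectrum of $L$.
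\end{enumerate}
\end{proposition}

\subsection{Two-term Weyl's law on generic structures}

Let $\cZ_r$ be the set where $A$ has corank $r$. At $q\in\cZ_r$ put $\mathsf K=\ker A(q)$ and $\mathsf C=T_qM/\im A(q)$. Differentiating $A$ gives an intrinsic linear map $\partial A:T_qM\to\Hom(\mathsf K,\mathsf C)$, and we set
\[
W_q=\partial A(\im A(q)).
\]
A \emph{compression} of $W_q$ of size $r'\in\{1,\dots,r\}$ is its image in $\Hom(\mathsf K',\mathsf C')$, where $\mathsf K'$ is a subspace of $\mathsf K$ and $\mathsf C'$ is a quotient of $\mathsf C$, both of dimension $r'$. On such a space $\det$ is defined up to a non-zero factor.

\begin{defi}
The structure is \emph{non-degenerate} if, for every $r\geq1$ and $q\in\cZ_r$:
\begin{enumerate}
\item[(G1)] $\partial A$ is onto;
\item[(G2)] the $X_j$ and the $[X_i,X_j]$ span $T_qM$;
\item[(G3)] if $r=2$, either $\det$ takes both signs on $W_q$, or $W_q$ is a plane on which $\det$ is definite; if $r\ge3$, $\det$ takes both signs on every compression of $W_q$.
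\end{enumerate}
\end{defi}

For $n=2$ this means that $\cZ$ consists of Grushin points. In higher dimension $\cZ$ may have tangency points, and it is singular along the strata $\cZ_r$, $r\ge2$, which have codimension $r^2$ (compare \cite{BCGM,CJM}).

\begin{proposition}\label{prop:generic}
\textup{(a)} For $n\ge3$, the non-degenerate structures, together with the Riemannian ones, contain a $C^\infty$ open and dense set of $n$-tuples of vector fields.

\textup{(b)} For a non-degenerate structure every $\Omega$ is tame.
\end{proposition}

We now define the coefficients. By (G1), $df\ne0$ on $\cZ_1$. Let $\nu$ be the measure on $\cZ_1$ determined by $d\mu=|df|\,d\nu$. It is the residue of $\omega$ and does not depend on $\mu$. In integrals over $\partial\Omega$, a point of $\cZ_1$ is counted once for each of its two sides that lies in $\Omega$. We will show that $0<\nu(\partial\Omega)<\infty$ and that the following limit exists:
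\begin{equation}\label{eq:V}
V=\lim_{h\to0}\Big(\omega(\Omega\cap\{|f|>h\})-\nu(\partial\Omega)\log\tfrac1h\Big).
\end{equation}

At $\nu$-almost every $p$ we have $\nabla f(p)\ne0$. The nilpotent approximation at such a point has the form
\begin{equation}\label{eq:model}
\hat X_j=\partial_{v_j}+b_j(v)\partial_z\quad(j<n),\qquad\hat X_n=v_1\partial_z,\qquad(v,z)\in\R^{n-1}\times\R,
\end{equation}
with linear forms $b_j$. The map $v\mapsto-v$ exchanges its two sides. By symmetry and scaling, the spectral function of its Friedrichs Laplace-Beltrami operator on $\{v_1>0\}$ equals $E^{n/2}e_p(\sqrt E\,v_1)$ on the diagonal, for some function $e_p$. We set
\[
\beta(p)=\int_0^\infty\Big(\frac{e_p(x)}{c_n}-\one_{x>1}\Big)\frac{dx}x.
\]

\begin{theorem}[Generic case]\label{thm:generic}
Let the structure be non-degenerate. Then $\partial\Omega$ has Hausdorff dimension $n$, the function $\beta-\log|\nabla f|$ is defined $\nu$-almost everywhere and is $\nu$-integrable on $\partial\Omega$, and
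\begin{equation}\label{eq:main}
N(E)=c_nE^{n/2}\Big(\frac{\nu(\partial\Omega)}2\log E+V+\int_{\partial\Omega}\big(\beta-\log|\nabla f|\big)\,d\nu\Big)+o(E^{n/2}).
\end{equation}
Moreover, $N(E)^{-1}\sum_{\lambda_j\le E}|u_j|^2\omega$ converges weakly to $\nu|_{\partial\Omega}/\nu(\partial\Omega)$.
\end{theorem}

\begin{corollary}[Surface case]\label{cor:surface}
If $n=2$ and $\cZ$ consists of Grushin points, then
\[
N(E)=\frac E{4\pi}\Big(\omega\big(\Omega\cap\{\delta>E^{-1/2}\}\big)+\big(\gamma-\log2-\tfrac12\big)\nu(\partial\Omega)\Big)+o(E),
\]
where $\gamma$ is Euler's constant.
\end{corollary}

\subsection{Weyl's law with an Aharonov-Bohm potential}

Let $\cA$ be a smooth real closed one-form on $\Omega$, with no condition at $\cZ$. Let $L_\cA$ be the Friedrichs operator of the form $\sum_j\int|X_ju+i\cA(X_j)u|^2d\omega$.

\begin{theorem}[Generic case]\label{thm:ab}
For a non-degenerate structure, $L_\cA$ has discrete spectrum, and its counting function satisfies \eqref{eq:main} with the same coefficients as that of $L$.
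\end{theorem}

\section{Proofs of the results on tame structures}\label{sec:tame}

Let $s$ be the step of the structure, and let $T_j$ be the commutators of the $X_i$ of length $d_j\le s$. Put
\[
\Lambda(q,r)=\max_I\big|\det(r^{d_j}T_j(q))_{j\in I}\big|,
\]
where $I$ runs over the sets of $n$ indices. Clearly
\begin{equation}\label{eq:Lambda}
\Lambda(q,r)\ge r^n|f(q)|,\qquad t^{ns}\Lambda(q,r)\le\Lambda(q,tr)\le t^n\Lambda(q,r)\quad(0<t\le1).
\end{equation}
With $I$ the first maximizing set in a fixed order, let $\Phi_{q,r}(\zeta)=\exp(\sum_{j\in I}\zeta_jr^{d_j}T_j)q$. We use three known facts.

\begin{enumerate}
\item[(F1)] (\cite{NSW}; see \cite[Sections 6 and 7.1]{SS}.) There are $r_0,\kappa>0$ and a ball $\cD\subset\R^n$ centred at $0$ such that the following holds uniformly for $q\in M$ and $r\le r_0$. We have $\mu(B(q,r))\asymp\Lambda(q,r)$. The map $\Phi=\Phi_{q,r}$ embeds $\cD$, with $B(q,\kappa r)\subset\Phi(\cD/2)$ and $\Phi(\cD)\subset B(q,r/\kappa)$. The fields $\Phi^*(rX_j)$ are bounded in $C^\infty(\cD)$ and satisfy H\"ormander's condition uniformly. Finally $\Phi^*\mu=\Lambda(q,r)J\,d\zeta$, with $\log J$ bounded in $C^\infty(\cD)$.
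\item[(F2)] (\cite{H67}; for the uniformity, \cite[Appendix B.1]{CHT1}.) Let $\mathcal L$ be the operator of the form $\sum\int|Y_ju|^2w\,d\zeta$ on a ball $\cD$. Suppose that the $Y_j$ and $\log w$ range over a bounded set of $C^\infty(\cD)$, and that H\"ormander's condition holds uniformly. For $\cD'\Subset\cD$ and any $m$, there are uniform $C,m'$ with $\|u\|_{C^m(\cD')}\le C\sum_{j\le m'}\|\mathcal L^ju\|_{L^2(\cD)}$.
\item[(F3)] The operator $\cos(t\sqrt L)$ moves supports by a distance at most $|t|$ \cite{Si}.
\end{enumerate}
By (F1), $\mu$ is doubling, and $\dist$ is bounded by a constant times the $1/s$-th power of the auxiliary distance.

\subsection{Bounds on the spectral function}

Let $\Omega$ be tame. By (T2), $\int_{\delta<\eps}|u|^2d\omega\lesssim\eps^2(\cE(u)+\|u\|^2)$. Together with Rellich's theorem on the compact sets $\Omega\cap\{\delta\ge\eps\}$, this shows that the spectrum is discrete. Put $e(E,q)=\sum_{\lambda_j\le E}|u_j(q)|^2$.

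\begin{lemma}\label{lem:bounds}
There is $a\in(0,1)$ such that, for $E\ge1$ and $0<\eps\le a$,
\begin{align}
e(E,q)&\le C_\eps\frac{|f(q)|}{\Lambda(q,h)}\qquad\text{if }\delta(q)\ge\eps h,\label{eq:pointwise}\\
\int_{\delta<\eps h}e(E,\cdot)\,d\omega&\le C\eps^2\int_{ah\le\delta\le2ah}e(E,\cdot)\,d\omega.\label{eq:deep}
\end{align}
\end{lemma}

\begin{proof}
Let $r=c\eps h$, with $c$ so small that $\Phi_{q,r}(\cD)\subset B(q,\delta(q)/2)$. By (T1), $\log|f\circ\Phi_{q,r}/f(q)|$ is bounded in $C^\infty(\cD)$, so (F2) applies to the pull-back of $r^2L$. For $u$ in the span of the $u_j$ with $\lambda_j\le E$ we get
\[
|u(q)|^2\lesssim\frac{|f(q)|}{\Lambda(q,r)}\sum_{j\le m'}\|(r^2L)^ju\|^2\lesssim\frac{|f(q)|}{\Lambda(q,r)}\|u\|^2.
\]
Taking the supremum over $\|u\|=1$ and using \eqref{eq:Lambda} gives \eqref{eq:pointwise}.

Next let $\chi=\min(1,(2-\delta/(ah))_+)$, and let $u=u_j$ with $\lambda_j\le E$. Since $\cE(\chi u)=\lambda_j\|\chi u\|^2+\int|\nabla\chi|^2|u|^2d\omega$, condition (T2) gives
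\[
\int\frac{|\chi u|^2}{\delta^2}\,d\omega\le\frac{2C}{h^2}\|\chi u\|^2+\frac C{(ah)^2}\int_{ah\le\delta\le2ah}|u|^2\,d\omega.
\]
On the support of $\chi$ we have $h^{-2}\le4a^2\delta^{-2}$, so for small $a$ the first term on the right is absorbed. Summing over $j$ gives \eqref{eq:deep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}(a)]
Put $\cM(r)=\int_{\Omega\cap\{\delta\ge r\}}d\mu/\Lambda(q,r)$. By doubling,
\begin{equation}\label{eq:packing}
\cP(2r)\lesssim\cM(r)\lesssim\cP(r).
\end{equation}
Indeed, each ball of radius $2r$ in $\Omega$ contributes at least a constant to $\cM(r)$. Conversely, the doubles of a maximal disjoint family of balls of radius $r$ in $\Omega$ cover $\Omega\cap\{\delta\ge r\}$. Lemma~\ref{lem:bounds} with $\eps=a$ now gives
\[
N(E)=\int_\Omega e(E,\cdot)\,d\omega\lesssim\cM(ah)\lesssim\cP(ah).
\]
For the lower bound, let $B(q,r)\subset\Omega$. By (T1), $|f|\asymp|f(q)|$ on $B(q,r/2)$. By doubling, the function $(r/2-\dist(q,\cdot))_+$ has Rayleigh quotient at most $Cr^{-2}$. Disjoint balls give disjoint supports, so $N(Cr^{-2})\ge\cP(r)$.
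\end{proof}

\subsection{Convergence of blow-ups}

In the next lemma $\cD$ is a ball or $\R^n$. In the second case, $\Phi_i$ need only be defined on any given compact set for large $i$. Operator kernels are taken with respect to the measure of the underlying $L^2$ space.

\begin{lemma}\label{lem:blowup}
Let $\Omega$ be tame, let $h_i\to0$, and let $\Phi_i:\cD\to M$ be embeddings. Suppose that for some $m_i,m_i'>0$, locally uniformly with all derivatives,
\[
\Phi_i^*(h_iX_j)\to Y_j,\qquad\Phi_i^*\mu/m_i\to J\,d\zeta,\qquad f\circ\Phi_i/m_i'\to F,
\]
where $J>0$ and the $Y_j$ satisfy H\"ormander's condition. Let $\zeta_i\to\zeta_0$, with $F(\zeta_0)\ne0$ and $q_i=\Phi_i(\zeta_i)\in\Omega$. Assume that $B(q_i,2Rh_i)\subset\Phi_i(K)$ for a fixed compact set $K\subset\cD$.

Let $O$ be the component of $\{F\ne0\}$ containing $\zeta_0$, let $w=J/|F|$, and let $L_O$ be the Friedrichs operator of $\sum\int|Y_ju|^2w\,d\zeta$ in $L^2(O,w\,d\zeta)$. Then, for every even $\varphi$ with $\hat\varphi\in C_c^\infty(-R,R)$,
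\[
\frac{m_i}{m_i'}\,\varphi(h_i\sqrt L)(q_i,q_i)\longrightarrow\varphi(\sqrt{L_O})(\zeta_0,\zeta_0).
\]
\end{lemma}

\begin{proof}
The limit does not depend on the subsequence, so we may extract subsequences freely. The functions $\delta_i=\min(1,\delta\circ\Phi_i/h_i)$ are $1$-Lipschitz for the rescaled structures, hence locally uniformly H\"older. Let $\delta_\infty$ be a locally uniform limit. Then $|Y\delta_\infty|\le1$, and $\delta_\infty>0$ on $O$.

We claim that $\delta_\infty=0$ on $\cD\cap\partial O$. By (T1), $\delta_\infty|YF|\le C|F|$ on $O$. If $\delta_\infty(\zeta)>0$ at some $\zeta\in\cD\cap\partial O$, then near $\zeta$ the function $\log|F|$ is Lipschitz along horizontal curves in $O$. A short horizontal curve from a nearby point of $O$ to $\zeta$ could then never reach $\{F=0\}$, which is absurd.

Let $g$ be smooth and supported in a small neighbourhood of $\zeta_0$. Let $g_i(t)$ be the pull-back of $\cos(th_i\sqrt L)(g\circ\Phi_i^{-1})$. By (F3), $g_i(t)$ is supported in $K$ for $|t|<R$. Conservation of energy and (T2) bound
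\[
\partial_tg_i,\qquad\Phi_i^*(h_iX_j)g_i,\qquad g_i/\delta_i
\]
uniformly in $L^2$ of the measure $(m_i'/m_i)\Phi_i^*\omega$. This measure converges smoothly to $w\,d\zeta$ on compact subsets of $O$. Hence $g_i$ converges weakly, locally in $O$, to a solution $g_\infty$ of the limiting wave equation with data $(g,0)$. It vanishes outside $K$, has bounded energy, and $g_\infty/\delta_\infty$ is bounded in $L^2(O,w\,d\zeta)$.

The functions $\min(1,(\delta_\infty/\eps-1)_+)\,g_\infty(t)$ have compact support in $O$ by the claim, so they lie in the form domain of $L_O$ by Friedrichs' lemma. They converge to $g_\infty(t)$ in the form norm as $\eps\to0$, because $g_\infty(t)/\delta_\infty\in L^2$. Thus $g_\infty(t)$ lies in the form domain. Uniqueness for the abstract wave equation gives $g_\infty(t)=\cos(t\sqrt{L_O})g$.

Integrating against $\hat\varphi$, we see that the rescaled kernels of $\varphi(h_i\sqrt L)$ converge as distributions near $(\zeta_0,\zeta_0)$. The operators $(1+h_i^2L)^m\varphi(h_i\sqrt L)$ are uniformly bounded for each $m$. By (F2), applied in each variable, the kernels are therefore bounded in $C^1$ near this point, and the convergence is uniform.
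\end{proof}

\subsection{The analytic case}

We use the following consequence of \cite{CLR}. Let $g(q,h)$ be globally subanalytic and integrable in $q$ for each $h>0$. Then $\int g(q,h)\,d\mu(q)$, for analytic $\mu$, either vanishes for small $h$ or is asymptotic to $c\,h^{-d}|\log h|^\ell$, with $c\ne0$, $d\in\mathbb Q$ and $\ell\geq0$ an integer.

\begin{proof}[Proof of Theorem~\ref{thm:tame}(b)]
Take the auxiliary metric analytic.

\emph{Step 1: a compact family of blow-ups.}
The function $f$ is analytic and does not vanish on any open set. By H\"ormander's condition and compactness there is $m$ such that
\[
S(q,h):=\sum_{|\alpha|\le m}h^{|\alpha|}|X_\alpha f(q)|\gtrsim h^m.
\]
On $B(q,h/\kappa)$ we have $h^{|\alpha|}|X_\alpha f|\le C_\alpha S(q,h)$. This is clear for $|\alpha|>m$. For the other words it follows by descending induction, integrating along horizontal curves. By (F1), the functions $F=f\circ\Phi_{q,h}/S(q,h)$ are therefore bounded in $C^\infty(\cD)$. For $q\in\Omega$ we fix the sign by $F(0)>0$. The data
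\[
\theta(q,h)=\big(\Phi_{q,h}^*(hX_1),\dots,\Phi_{q,h}^*(hX_n),J,F\big)
\]
form a relatively compact subset of $C^\infty(\cD)$. Their values at any fixed point of $\cD$ are bounded, globally subanalytic functions of $(q,h)$.

Let $\Omega_{\eta,h}=\{q\in\Omega:F(0)\ge\eta\}$. By (T1), $\delta(q)\ge\eps h$ implies $F(0)\ge c_\eps>0$. By the $C^1$ bound on $F$, the inequality $F(0)\ge\eta$ implies $\delta(q)\ge c'_\eta h$.

\emph{Step 2: the order of growth.}
For a fixed small $\eta$, Step 1 places $\int_{\Omega_{\eta,h}}d\mu/\Lambda(q,h)$ between $\cM(h)$ and $C\cM(ch)$. By \cite{CLR}, this integral is asymptotic to a positive multiple of some $v(h)=h^{-d}|\log h|^\ell$. With \eqref{eq:packing} and part (a), we get $\cP(h)\asymp\cM(h)\asymp N(h^{-2})\asymp v(h)$.

Now let $\eta>0$ be arbitrary and let $g$ be bounded and globally subanalytic. The quotient
\begin{equation}\label{eq:ratio}
\frac1{v(h)}\int_{\Omega_{\eta,h}}g(q,h)\,\frac{d\mu(q)}{\Lambda(q,h)}
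\end{equation}
is bounded by $C_\eta\sup|g|$. It vanishes for small $h$ or has power-logarithmic behaviour, so it converges as $h\to0$.

\emph{Step 3: the constant.}
Fix an even $\varphi$ with $\hat\varphi\in C_c^\infty(-\kappa/2,\kappa/2)$, and put
\[
k(q,h)=\frac{\Lambda(q,h)}{|f(q)|}\,\varphi(h\sqrt L)(q,q),\qquad\text{so that}\qquad\Tr\varphi(h\sqrt L)=\int_\Omega k(q,h)\frac{d\mu(q)}{\Lambda(q,h)}.
\]
Let $\Theta$ be the compact set of all limits $\theta=\lim\theta(q_i,h_i)$ with $h_i\to0$ and $q_i\in\Omega_{\eta,h_i}$. By Lemma~\ref{lem:blowup}, along any such sequence $k(q_i,h_i)$ tends to a number $k_\infty(\theta)$ that depends only on $\theta$. A diagonal argument shows that $k_\infty$ is continuous on $\Theta$.

By the Stone-Weierstrass theorem, $k_\infty$ is a uniform limit of polynomials in finitely many point values of $\theta$. Hence, by compactness, for each $\eps>0$ there is a bounded globally subanalytic $g$ with $|k-g|<\eps$ on $\Omega_{\eta,h}$ for all small $h$. It follows that \eqref{eq:ratio} also converges for $g=k$.

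If $\eta<c_\eps$, then $\Omega\setminus\Omega_{\eta,h}\subset\{\delta<\eps h\}$. By (T2), this set contributes to the trace at most
\[
C\eps^2\sum_jh^2(1+\lambda_j)\,|\varphi(h\sqrt{\lambda_j})|\lesssim\eps^2v(h).
\]
Therefore $\Tr\varphi(h\sqrt L)/v(h)$ converges. Rescaling $h$ by a constant removes the restriction on the support of $\hat\varphi$. Since $N(\tau^2/h^2)\lesssim(1+\tau)^{d+1}v(h)$, the convergence extends by density to all even Schwartz functions, in particular to $e^{-\tau^2}$. Karamata's Tauberian theorem gives the asymptotic law, and $c>0$ by Step 2.
\end{proof}

\subsection{Regular structures and examples}

Tameness can be checked near each point of $\cZ$. For (T2) this follows from a finite partition of unity $\sum\chi_i^2=1$ and the inequality $\sum\cE(\chi_iu)\le\cE(u)+C\|u\|^2$. We write $X_\xi=\sum\xi_jX_j$ for $\xi\in\R^n$.

\begin{lemma}\label{lem:curves}
Let $X=X_\xi$, and let $T(q)$ be the first positive time at which $e^{tX}q$ meets $\cZ$. Let $S\subset\Omega$ be a measurable set on which $T\le1$ and $|f(e^{tX}q)|\le C|f(q)|$ for $0\le t\le T(q)$. Then $\int_S|u|^2T^{-2}d\omega\lesssim\cE(u)$ for $u\in C_c^\infty(\Omega)$.
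\end{lemma}

\begin{proof}
Put $q'=e^{tX}q$, so that $T(q)=T(q')+t$. Since $u$ vanishes near $\cZ$, the Cauchy-Schwarz inequality gives
\[
|u(q)|^2\le2T(q)^{1/2}\int_0^{T(q)}T(q')^{1/2}|Xu(q')|^2\,dt.
\]
Divide by $T(q)^2|f(q)|$, use $|f(q)|^{-1}\le C|f(q')|^{-1}$, and integrate over $S$ with respect to $\mu$. The change of variable $q\mapsto q'$ has bounded Jacobian, and $\int_0^\infty T(q')^{1/2}(T(q')+t)^{-3/2}dt=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Work near a point of $\cZ$, where we may assume that all $\psi_i$ vanish. Let $\rho=\min|\psi_i|$. The $\psi_i$ are Lipschitz, so $\rho\lesssim\delta$. If the minimum at $q$ is attained by $\psi_i$, choose $j$ with $X_j\psi_i\ne0$. The flow of $X_j$ or $-X_j$ takes $q$ to $\cZ$ in time $\lesssim\rho(q)$. Meanwhile each $|\psi_l|$ stays below $|\psi_l(q)|+C\rho(q)\lesssim|\psi_l(q)|$. Thus $\delta\asymp\rho$, Lemma~\ref{lem:curves} gives (T2), and Leibniz' rule gives (T1).
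\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hausdorff}]
Flowing along a field $X_j$ transverse to $\cZ$ shows that each point of $\overline\Omega$ is within distance $Cr$ of $\Omega\cap\{\delta\ge r\}$. With doubling, this proves the first assertion.

The flow of $B(p,r)\cap\cZ$ for times $|t|<r$ fills a set lying between $B(p,cr)$ and $B(p,Cr)$. So the area of $B(p,r)\cap\cZ$ is $\asymp r^D$, and $\partial\Omega$ has Hausdorff dimension $D$. Since $\Lambda(p,r)\lesssim r^{n+1}$ on $\cZ$, we have $D\ge n$. If $\delta(q)=x\ge h$, then $\Lambda(q,x)\asymp x^{D+1}$ by doubling, and \eqref{eq:Lambda} gives
\[
h^nx^k\lesssim\Lambda(q,h)\lesssim h^nx^{D+1-n}.
\]
Hence $k\ge D+1-n$. In the case of equality $\cM(h)\asymp h^{-n}\int_h^1x^{-k}dx$, and we conclude by \eqref{eq:packing} and Theorem~\ref{thm:tame}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) The structure is regular, so $\Delta$ is essentially self-adjoint by \cite{PRS}. Since $[X_1,X_2]=\cos x\,\partial_z$, we have $\Lambda(q,h)\asymp h^3(|\sin x|^k+h)$. Thus $D=3$ and
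\[
\cM(h)\asymp h^{-3}\int_h^1\frac{dx}{x^k+h}\asymp h^{-4+1/k}.
\]
Now apply Theorem~\ref{thm:tame}(b).

(b) Let $\chi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$, and put $u=\chi((x-\eps)/\eps)\,\chi((y-\eps)/\eps^4)$. We have $|f|\lesssim\eps^3$ on the support of $u$, and $|f|\asymp\eps^3$ on the support of $\partial_xu$. Hence
\[
\cE(u)=\int\big(|f|^{-1}u_x^2+|f|\,u_y^2\big)\,dx\,dy=O(1).
\]
On the square $|x-\eps|,|y-\eps|\le\eps^4/4$ we have $u=1$ and $|f|\lesssim\eps^9$, so $\|u\|^2\gtrsim\eps^{-1}$. For $\eps=4^{-j}$ the supports are disjoint and the Rayleigh quotients tend to $0$.
\end{proof}

\section{Proofs of the results on generic structures}\label{sec:generic}

\subsection{Genericity and tameness}

\begin{proof}[Proof of Proposition~\ref{prop:generic}(a)]
Condition (G1) says that $A$ is transverse to the stratification by corank. It is open and dense by Thom's transversality theorem, and it forces $r^2\le n$. The other conditions fail on semialgebraic sets of $1$-jets. It suffices to show that these have codimension larger than $n$, since their closures are then avoided by an open dense set of frames.

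\emph{Condition (G2).} Rotate the frame so that its last $r$ fields vanish at $q$. Failure means that some line of covectors in $\mathsf C^*$ annihilates all $[X_i,X_j]$ with $i<j$ and $i\le n-r$. These are $\binom n2-\binom r2$ independent conditions, so the codimension is at least $r^2+\binom n2-\binom r2-(r-1)$. This exceeds $n$ when $n\ge3$ and $r^2\le n$.

\emph{Condition (G3).} Suppose that a compression of size $r'=r-t$ has codimension at least $m$. Then an $m$-dimensional space of linear forms annihilates it, which imposes $m(n-r)$ independent conditions. The choice of $\mathsf K'$, $\mathsf C'$ and this space involves $2r't+m(r'^2-m)$ parameters. Adding $r^2$ for the corank, the codimension of the set of such jets is at least $n+\Xi$, where
\[
\Xi=(m-1)(n-r'^2)+t^2+m(m-r).
\]

For $r=2$ and $t=0$, we have $\Xi>0$ if $m=3$, and also if $m=2$ and $n\ge5$. So generically $\dim W_q\ge3$ for $n\ge5$. Then $\det$, which has signature $(2,2)$, takes both signs on $W_q$. For $n=4$, $W_q$ is generically a plane. Degeneracy of $\det$ on it is one more equation, giving codimension $5$.

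For $r\ge3$, the inequality $n\ge r^2$ gives $\Xi>0$ in each of the cases
\[
(t=0,\ m=r+1),\qquad(t\ge1,\ r'\ge2,\ m=2),\qquad(r'=1,\ m=1).
\]
So generically $W_q$ has codimension at most $r$, compressions of size $1$ are the full space, and those of size $2\le r'<r$ contain a hyperplane. In suitable bases, a hyperplane of matrices contains all matrices with zero diagonal. It therefore contains signed cyclic permutation matrices of determinant $+1$ and $-1$. This settles all $r'<r$.

For $r'=r$, the elements of $W_q$ killing a given vector form a space of dimension at least $r^2-2r>0$. So $W_q$ contains a matrix $w_0$ of corank $r''$, with $1\le r''<r$. For $w\in W_q$, let $w''$ be its compression to the kernel and cokernel of $w_0$. Then $\det(w_0+\tau w)=c\,\tau^{r''}\det w''+O(\tau^{r''+1})$, with $c\ne0$ independent of $w$. By the previous case both signs occur.
\end{proof}

From now on the structure is non-degenerate. Let $\sigma\le\sigma'$ be the two smallest singular values of $A$. The function $\sigma$ is Lipschitz and vanishes on $\cZ$, so
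\begin{equation}\label{eq:sigma}
|f|\lesssim\sigma\lesssim\delta.
\end{equation}

Near $q_0\in\cZ_r$, let $a$ be the $r\times r$ Schur complement of an invertible block of $A$ of size $n-r$. Its differential at $q_0$ is $\partial A$, so by (G1) it is part of a coordinate system $(a,y)$. After multiplying one row of $a$ by a non-vanishing function, we have
\begin{equation}\label{eq:normal}
f=\det a.
\end{equation}
The $r$ smallest singular values of $A$ are comparable to those of $a$, and the others are bounded below.

\begin{proof}[Proof of Proposition~\ref{prop:generic}(b)]
We work in a small neighbourhood $U$ of $q_0\in\cZ_r$. If $\nabla f(q_0)\ne0$, the proof of Proposition~\ref{prop:regular} applies. Two cases remain.

\emph{Case 1: $r\ge3$.} In coordinates, put $B(q)=\sigma(q)A(q)^{-1}$. For fixed $\xi$, Taylor's formula gives, as $q\to q_0$,
\[
\frac{f(e^{\sigma(q)X_\xi}q)}{f(q)}=\det\big(I+B(q)\,X_\xi A(q_0)\big)+o(1).
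\]
The limit points $B$ of $B(q)$ form a compact set of non-zero matrices with $A(q_0)B=BA(q_0)=0$. Each of them factors through an isomorphism $B':\mathsf C'\to\mathsf K'$. Thus $\det(I+B\,X_\xi A(q_0))=\det(I+B'w')$, where $w'$ runs over a compression of $W_{q_0}$ as $\xi$ varies. By (G3) we can choose $w'$ with $\det(B'w')<0$. For a large multiple of it, $\det(I+B'w')<0$.

By compactness, finitely many vectors $\xi$ suffice for all $q$ near $q_0$: for one of them, $f$ changes sign along $e^{tX_\xi}q$, $0\le t\le\sigma(q)$. On this arc $|f|\lesssim|f(q)|$, again by Taylor's formula. Hence $\delta\asymp\sigma$, and Lemma~\ref{lem:curves} gives (T2). Finally, differentiating $\det A$ gives $|X_\alpha f|\lesssim|f|\sigma^{-|\alpha|}$, which is (T1).

\emph{Case 2: $r\le2$ and $\nabla f(q_0)=0$.} By symmetry, consider the side $U_+=U\cap\{f>0\}$. For real $u\in C_c^\infty(U_+)$ put
\[
I_1=\int\frac{u^2}f\,d\omega,\qquad I_2=\int\frac{u^2|\nabla f|^2}{f^2}\,d\omega.
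\]
Let $Y=X_\xi$. Expanding $\int(Yu-uYf/(2f))^2d\omega\ge0$ and integrating by parts, we get
\begin{equation}\label{eq:ground}
\int(Yu)^2d\omega\ge\int u^2\Big(\frac34\frac{(Yf)^2}{f^2}-\frac{Y^2f+(\dive_\mu Y)Yf}{2f}\Big)d\omega.
\end{equation}
Summing over $Y=X_j$ gives $I_2\lesssim\cE(u)+I_1$. We claim that, for $U$ small,
\begin{equation}\label{eq:claim}
I_1\lesssim\cE(u),\qquad\delta\lesssim\sqrt f\ \text{ on }U_+.
\end{equation}
By (G3), one of the following three situations occurs.

(i) \emph{$r=1$.} Here $df(q_0)\ne0$, so by (G2) we may assume $[X_1,X_2]f(q_0)\ne0$. The field $H=f^{-2}((X_1f)X_2-(X_2f)X_1)$ has divergence
\[
\dive_\mu H=-f^{-2}\big([X_1,X_2]f+O(|\nabla f|)\big).
\]
Since $\int\dive_\mu(u^2H)\,d\mu=0$, we get $I_1\lesssim(\cE(u)I_2)^{1/2}$. Together with $I_2\lesssim\cE(u)+I_1$, this gives $I_1\lesssim\cE(u)$. The auxiliary distance to $\cZ$ is $\lesssim f$ and the step is $2$, so $\delta\lesssim\sqrt f$.

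(ii) \emph{$r=2$ and $\det$ takes a negative value on $W_{q_0}$.} By \eqref{eq:normal}, some $Y=X_\xi$ satisfies $Y^2f(q_0)<0$ and $Yf(q_0)=0$. Then \eqref{eq:ground} gives $I_1\lesssim\cE(u)$. Moreover $f$ is uniformly concave along the flow of $Y$, so in one of the two directions it vanishes within time $C\sqrt f$.

(iii) \emph{$r=2$ and $W_{q_0}$ is a positive definite plane.} Write $a=(a',a'')\in\R^2\times\R^2$, with $f=|a'|^2-|a''|^2$ and $W_{q_0}=\{a''=0\}$. Choose constant combinations $Y_1,Y_2$ of the frame with $Y_ia'_j=\delta_{ij}$ and $Y_ia''=0$ at $q_0$. On $U_+$ we have $|a''|<|a'|$. So, near $q_0$,
\[
Y_if=2a_i'+o(|a'|),\qquad Y_i^2f=2+o(1),\qquad\textstyle\sum_i(Y_if)^2\ge(4-o(1))f.
\]
Summing \eqref{eq:ground} over $Y_1,Y_2$, the weight on the right is at least $(3-2-o(1))/f$. Hence $I_1\lesssim\cE(u)$. Also $|\nabla\sqrt f|\gtrsim1$, so the horizontal gradient flow of $-\sqrt f$ reaches $\cZ$ within length $C\sqrt f$.

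This proves \eqref{eq:claim}. Now put $\rho=f/(|\nabla f|+\sqrt f)$. Along a unit speed horizontal curve from $q$, $f$ varies by at most $t|\nabla f(q)|+Ct^2$, so $\delta\gtrsim\rho$. If $|\nabla f(q)|\ge C'\sqrt{f(q)}$ with $C'$ large, the flow of $X_\xi$ with $\xi=-\nabla f(q)/|\nabla f(q)|$ reaches $\cZ$ within time $2f(q)/|\nabla f(q)|$. Otherwise $\rho\asymp\sqrt f$ and \eqref{eq:claim} applies. In both cases $\delta\asymp\rho$.

Condition (T2) follows from $\int u^2\rho^{-2}d\omega\le2(I_1+I_2)\lesssim\cE(u)$. Condition (T1) follows from $|\nabla f|\le f/\rho$ and, for $|\alpha|\ge2$, from $|X_\alpha f|\lesssim1\le f/\rho^2$.
\end{proof}

\subsection{Volume estimates}

Let $\Gamma=\{q\in\cZ:\nabla f(q)=0\}$. This compact set contains all $\cZ_r$ with $r\ge2$. At a point of $\Gamma\cap\cZ_1$ the $X_i$ are tangent to $\cZ_1$, and some $[X_i,X_j]f$ is non-zero by (G2). So some $X_jf$ has non-zero differential along $\cZ_1$. Hence $\nu(\Gamma)=0$. Define
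\[
R_h=\min\Big(\frac h\sigma,\frac\sigma h\Big)+\one_{\{|f|\le h\le\sigma\}}.
\]

\begin{lemma}\label{lem:volume}
\textup{(a)} We have $0<\nu(\partial\Omega)<\infty$, and for $\psi\in C^\infty(M)$ there is a constant $V(\psi)$ with
\[
\int_{\Omega\cap\{|f|>h\}}\psi\,d\omega=\log\frac1h\int_{\partial\Omega}\psi\,d\nu+V(\psi)+O(h^{1/2}).
\]
\textup{(b)} The integral $\int R_h\,d\omega$ is bounded. For each $\eta>0$ there is a neighbourhood $U$ of $\Gamma$ with $\int_UR_h\,d\omega<\eta$ for all $h\in(0,1]$.
\end{lemma}

\begin{proof}
By a partition of unity we work in a chart \eqref{eq:normal} of the form $\{\|a\|<\eps,\ |y|<\eps\}$, with the operator norm. By the singular value decomposition, the two sets $\{\pm\det a>0\}$ are connected. So each lies in $\Omega$ or is disjoint from it.

(a) Treat the side $\det a>0$. Write $\det a=\langle a_1,\mathbf c\rangle$, where $a_1$ is the first row and $\mathbf c$ is the vector of cofactors ($\mathbf c=1$ if $r=1$). Fix the other rows and $y$. Let $\Psi(t)$ be the integral of $\psi$ times the density of $\mu$ over the hyperplane $\langle a_1,\mathbf c\rangle=t|\mathbf c|$. The integral in $a_1$ equals
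\[
\frac1{|\mathbf c|}\int_{h/|\mathbf c|}^\infty\Psi(t)\frac{dt}t=\frac1{|\mathbf c|}\Big(\Psi(0)\log\frac{|\mathbf c|}h+\Psi_0+O\big((h/|\mathbf c|)^{1/2}\big)\Big),
\]
where $\Psi_0$ is bounded and independent of $h$. Now $|\mathbf c|$ is the product of the distances from each of $r-1$ vectors of $\R^r$ to the span of the preceding ones. These spans have codimension at least $2$, so $|\mathbf c|^{-3/2}$ is locally integrable. Integrating in the remaining variables gives the expansion. The coefficient of $\log(1/h)$ is $\int\psi\,d\nu$, which is finite, and positive for $\psi\ge0$ with $\psi(q_0)>0$ at the centre $q_0$ of the chart.

(b) Let $s_1\ge\dots\ge s_r$ be the singular values of $a$. In the singular value decomposition, Lebesgue measure has density proportional to $\prod_{i<j}(s_i^2-s_j^2)$. After integrating out the orthogonal factors and $y$, the measure $d\omega$ is therefore dominated by
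\[
\prod_{i<r}s_i^{2(r-i)-1}ds_i\ \frac{ds_r}{s_r}.
\]
Since $\sigma\asymp s_r$, integrating $R_h$ against $ds_r/s_r$ gives at most $C(1+|\log(s_1\cdots s_{r-1})|)$. This bound is integrable and independent of $h$. So $\int R_h\,d\omega$ is bounded, and $\int_{\sigma'<\tau}R_h\,d\omega\to0$ as $\tau\to0$, uniformly in $h$.

The set $\Gamma\cap\{\sigma'\ge\tau\}$ is a compact $\nu$-null subset of $\cZ_1$. Near it, $|f|\asymp\sigma$ with constants depending on $\tau$. On a thin tube over a neighbourhood $U_1$ of it in $\cZ_1$, the integral of $R_h$ is thus at most $C_\tau\nu(U_1)$. Choose $\tau$, and then $U_1$, small.
\end{proof}

\subsection{The two-term law}

We need the local Weyl law with remainder \cite[Section 17.5]{H85}. Suppose that a Riemannian manifold contains a coordinate ball of fixed size, on which the metric and its inverse are bounded in $C^\infty$. At its centre, the spectral function of the Friedrichs Laplacian is $c_nE^{n/2}+O(E^{(n-1)/2})$ for $E\ge1$. The proof, by the Hadamard parametrix, finite speed of propagation and a Fourier Tauberian theorem, involves only this ball. The constant therefore depends only on the bounds.

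In local coordinates consider the chart $\zeta\mapsto q+\sigma(q)A(q)\zeta$, $|\zeta|<c$. The pull-backs of the $\sigma(q)X_j$ are bounded in $C^\infty$, and for small $c$ they are close to the coordinate frame. Rescaling the local law gives
\begin{equation}\label{eq:local}
|h^ne(E,q)-c_n|\lesssim h/\sigma(q)\qquad\text{if }\sigma(q)\ge h.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Put $G_h=h^ne(E,\cdot)-c_n\one_{\{|f|>h\}}$ on $\Omega$. We will prove that, weakly as measures on $M$,
\begin{equation}\label{eq:weak}
G_h\,\omega\longrightarrow c_n\big(\beta-\log|\nabla f|\big)\,\nu|_{\partial\Omega}.
\end{equation}
Testing against $1$ and using Lemma~\ref{lem:volume}(a) then gives \eqref{eq:V} and \eqref{eq:main}. Testing against smooth functions gives the statement on eigenfunctions.

\emph{Step 1: domination.}
The images under $A(q)$ of its first $n-1$ singular directions span an $(n-1)$-volume $|f|/\sigma$. By (G2), some $X_j$ or $[X_i,X_j]$ has a component of size $\gtrsim1$ normal to them. Hence
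\begin{equation}\label{eq:step2}
\Lambda(q,h)\gtrsim h^{n+1}|f(q)|/\sigma(q).
\end{equation}
Where $\sigma<h$ we use this with \eqref{eq:pointwise} and \eqref{eq:sigma}. Where $\sigma\ge h$ we use \eqref{eq:local}. We obtain
\begin{equation}\label{eq:dom1}
|G_h|\le C_\eps R_h\qquad\text{on }\{\delta\ge\eps h\}.
\end{equation}
On $\{ah\le\delta\le2ah\}$ we have $\sigma\lesssim h$, so $h^ne\lesssim\sigma/h\lesssim R_h$ there. For small $\eps$ we have $|f|\le h$ on $\{\delta<\eps h\}$. Thus \eqref{eq:deep} and Lemma~\ref{lem:volume}(b) give
\begin{equation}\label{eq:dom2}
\int_{\delta<\eps h}|G_h|\,d\omega\lesssim\eps^2.
\end{equation}
Consequently the measures $G_h\omega$ have bounded total variation. Their variation on a suitable neighbourhood of $\Gamma$ is as small as we wish, uniformly in $h$: choose first $\eps$, then the neighbourhood. Away from $\cZ$, $G_h\to0$ uniformly by \eqref{eq:local}. It therefore suffices to prove \eqref{eq:weak} for test functions supported near a point of $\cZ\setminus\Gamma$. The integrability of the limit then follows from the bound on the total variation.

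\emph{Step 2: the blow-up at $p\in\cZ\setminus\Gamma$.}
Fix a side of $\cZ$ at $p$ that lies in $\Omega$, and take $f>0$ on it. After a constant rotation of the frame, $X_n(p)=0$. Choose coordinates $(v,z)$ centred at $p$ with $X_j(p)=\partial_{v_j}$ for $j<n$, and put $\Phi_h(v,z)=(hv,h^2z)$. Then $\Phi_h^*(hX_j)\to\hat X_j$, where $\hat X_j$ is as in \eqref{eq:model} for $j<n$, and $\hat X_n=b_n(v)\partial_z$ with $b_n$ linear. Since $\nabla f(p)\ne0$, we have $b_n\ne0$. Rotating $v$ together with the frame and rescaling $z$, we arrange that $b_n=v_1$ and
\[
f\circ\Phi_h/h\to|\nabla f(p)|\,v_1,\qquad h^{-n}\Phi_h^*\omega\to dv\,dz/|v_1|.
\]
The maps $(v,z)\mapsto(v+v^0,z+\sum_jb_j(v^0)v_j+z^0)$ with $v^0_1=0$ preserve the model and act transitively on the level sets of $v_1$. The dilations $\Phi_t$ are homotheties. This justifies the form $E^{n/2}e_p(\sqrt E\,v_1)$ of its spectral function. As $x^ne_p(x)$ is non-decreasing, $e_p$ is continuous outside a countable set.

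Let $q(t,p)$ be the flow from $p$ of the horizontal field $|\nabla f|^{-2}\sum(X_jf)X_j$, so that $f(q(t,p))=t$. For $x>0$ put $q_h=q(h|\nabla f(p)|x,p)$. The points $\Phi_h^{-1}(q_h)$ converge to a point with $v_1=x$. Lemma~\ref{lem:blowup} applies with $\cD=\R^n$ and any $R$. It shows that the positive measures with distribution functions $\tau\mapsto h^ne(\tau^2E,q_h)$ converge to the one with distribution function $\tau^ne_p(\tau x)$, when tested against even $\varphi$ with $\hat\varphi\in C_c^\infty$. By \eqref{eq:pointwise} and \eqref{eq:Lambda}, these distribution functions have uniformly polynomial growth. The measures therefore converge weakly, and
\begin{equation}\label{eq:limit}
h^ne(E,q_h)\to e_p(x)\qquad\text{at every continuity point $x$ of $e_p$}.
\end{equation}

\emph{Step 3: integration.}
Near a point of $\cZ\setminus\Gamma$, use the coordinates $(t,p)$ on a side lying in $\Omega$. There $\delta\asymp\sigma\asymp t$ and $d\omega=(1+O(t))\,dt\,d\nu/t$. Substitute $t=h|\nabla f(p)|x$. On $x>\eps$, \eqref{eq:dom1} gives $|G_h|\le C_\eps\min(1,1/x)$, so \eqref{eq:limit} and dominated convergence apply. The region $x<\eps$ contributes $O(\eps^2)$ by \eqref{eq:dom2}. By Fatou's lemma the same bound holds for the limit, so $\beta$ is defined almost everywhere. For a continuous $\psi$ supported in the chart, this side thus contributes to $\lim\int\psi G_h\,d\omega$ the amount
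\[
\int\psi(p)\int_0^\infty\big(e_p(x)-c_n\one_{x|\nabla f(p)|>1}\big)\frac{dx}x\,d\nu(p)=c_n\int\psi\,\big(\beta-\log|\nabla f|\big)\,d\nu.
\]
This proves \eqref{eq:weak}.

It remains to compute the Hausdorff dimension of $\partial\Omega$. Near a point of $\partial\Omega\setminus\Gamma$ the structure is regular and $\Lambda(p,r)\asymp r^{n+1}$ on $\cZ$. So the dimension is at least $n$, as in the proof of Corollary~\ref{cor:hausdorff}. By \eqref{eq:step2}, the number of balls of radius $h$ needed to cover $\cZ$ is
\[
\lesssim\int_{\delta<h}\frac{d\mu}{\Lambda(q,h)}\lesssim h^{-n}\int R_h\,d\omega\lesssim h^{-n}.
\]
So the dimension is at most $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Here $\Gamma$ is empty, and $|f|/\delta\to|\nabla f(p)|$ uniformly as one approaches $p\in\cZ$. Therefore
\[
\omega(\Omega\cap\{\delta>h\})=\omega(\Omega\cap\{|f|>h\})-\int_{\partial\Omega}\log|\nabla f|\,d\nu+o(1).
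\]
A quadratic change of $z$ removes $b_1$ from \eqref{eq:model}, so $\beta$ is a universal constant. We compute it on a hemisphere of the Grushin sphere, with $\mu$ the round area. There $f$ is the height function, $|\nabla f|=1$ on $\cZ$, $\nu(\partial\Omega)=2\pi$ and $V=0$. So \eqref{eq:main} reads $N(E)=\frac E4\log E+\beta\frac E2+o(E)$.

By \cite{BPS}, the eigenvalues are $4j(j+|k|)$ with $j\ge1$ and $k\in\mathbb Z$. Hence $N(E)$ is the number of pairs of positive integers with product at most $E/4$. Dirichlet's divisor formula gives
\[
N(E)=\frac E4\log\frac E4+(2\gamma-1)\frac E4+O(\sqrt E),
\]
and so $\beta=\gamma-\log2-\frac12$.
\end{proof}

\subsection{Aharonov-Bohm potentials}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
By the diamagnetic inequality, (T2) holds for the magnetic form. The identity for $\cE(\chi u)$ used in Lemma~\ref{lem:bounds} is unchanged. This gives discreteness of the spectrum and \eqref{eq:deep}. Property (F3) also holds for $L_\cA$.

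The estimates \eqref{eq:pointwise} and \eqref{eq:local} are proved in coordinate balls contained in $\Omega$. In Step 2 above, Lemma~\ref{lem:blowup} is applied in a half-ball on one side of $\cZ_1$. All these sets are simply connected, so a gauge transformation removes $\cA$ on them without changing kernels on the diagonal. Hence \eqref{eq:dom1}, \eqref{eq:dom2} and \eqref{eq:limit} hold for $L_\cA$, with the same functions $e_p$, and \eqref{eq:weak} follows as before.
\end{proof}

\end{document}
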